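\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{te}{Theorem}[section]
\newtheorem{lm}[te]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Zagier's formula with an arbitrary middle entry]
{Zagier's formula and its odd variant with an arbitrary middle entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the formulas of Zagier and Murakami to $\zeta(\{2\}^a,m,\{2\}^b)$ and $t(\{2\}^a,m,\{2\}^b)$ for every $m\geq 3$. Our formulas show that both numbers are $\Q[\pi^2]$-linear combinations of ordinary multiple zeta values of depth at most $\min(m-2,a+b+1)$. After a correction for parity, this bound is optimal for motivic values, for every triple $(a,b,m)$. We also show that the corresponding bound $\sum(k_i-2)$ fails motivically for every family in which strings of $2$'s are separated by two or more entries $k_i\geq3$.
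\end{abstract}

\maketitle

\section{Introduction and statement of results}

For positive integers $k_1,\ldots,k_r$ with $k_r>1$, the multiple zeta value (MZV) and Hoffman's multiple $t$-value \cite{Hoffman} of weight $k_1+\cdots+k_r$ and depth $r$ are
$$\zeta(k_1,\ldots,k_r)=\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}},\qquad
t(k_1,\ldots,k_r)=\sum_{\substack{0<n_1<\cdots<n_r\\ n_i\ \mathrm{odd}}}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}.$$
Writing $\{2\}^a$ for a string of $a$ entries equal to $2$, we study
$$H_m(a,b)=\zeta(\{2\}^a,m,\{2\}^b),\qquad T_m(a,b)=t(\{2\}^a,m,\{2\}^b)\qquad(a,b\geq0,\ m\geq3).$$

The case $m=3$ was settled by Zagier \cite{Zagier} and Murakami \cite{Murakami}. With $n=a+b+1$, their formulas are
\begin{align}
H_3(a,b)&=2\sum_{k=1}^{n}(-1)^k\left[\binom{2k}{2a+2}-(1-4^{-k})\binom{2k}{2b+1}\right]\zeta(2k+1)\,\zeta(\{2\}^{n-k}),\label{Zag}\\
T_3(a,b)&=\sum_{k=1}^{n}\frac{(-1)^{k+1}}{4^k}\left[\binom{2k}{2a+1}+(1-4^{-k})\binom{2k}{2b+1}\right]\zeta(2k+1)\,t(\{2\}^{n-k}),\label{Mur}
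\end{align}
where $\zeta(\{2\}^j)=\pi^{2j}/(2j+1)!$ and $t(\{2\}^j)=(\pi/2)^{2j}/(2j)!$. The first is the analytic input to Brown's theorem \cite{Brown} that the MZV's with entries $2$ and $3$ span all MZV's. The second plays the same role in \cite{Murakami}. Lai, Lupu and Orr \cite{LLO} proved both by one elementary method.

Let $\cZ_{w,r}$ be the $\Q$-span of the products $\pi^{2j}\zeta(k_1,\ldots,k_l)$ with $j\geq0$, $0\leq l\leq r$ and $2j+k_1+\cdots+k_l=w$. We say that its elements have depth at most $r$. In this language, \eqref{Zag} and \eqref{Mur} reduce sums of arbitrarily large depth to depth one.

For $m=4$, Charlton and Keilthy \cite{CK} evaluated $H_4(a,b)$ through double zeta values. For general indices there are reductions to \emph{alternating} sums, due to Hessami Pilehrood, Hessami Pilehrood and Tauraso \cite{HHT} and Zhao \cite{Zhao}. The recent iterated beta integrals of Hirose and Sato \cite{HS} unify these with \eqref{Zag} and \eqref{Mur}. However, the passage from alternating sums back to ordinary MZV's can raise the depth, as happens already in weight $12$. The same difficulty arises for $t$-values. Those with all entries at least $2$ are combinations of MZV's by \cite{Murakami}, and Charlton, Hoffman and Sato \cite{CHS} have made this explicit, but the depth is expected to double in general \cite[Section 5]{CK}. It is preserved for $t(2k,2l)$ by \cite[Proposition 5.3]{CK}. To our knowledge, no bound on the depth in ordinary MZV's that is independent of $a$ and $b$ has been published for $H_m(a,b)$ with $m\geq5$, or for $T_m(a,b)$ with $m\geq4$.

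We treat all $m$ at once, through the generating functions
\begin{align*}
F(x,y,z)&=\sum_{a,b\geq0,\ m\geq3}(-1)^{a+b}H_m(a,b)\,x^{2a}y^{2b}z^{m-3},\\
G(x,y,z)&=\sum_{a,b\geq0,\ m\geq3}(-1)^{a+b}2^{2a+2b+m}\,T_m(a,b)\,x^{2a}y^{2b}z^{m-3}.
\end{align*}
Let $(u)_j=u(u+1)\cdots(u+j-1)$ and $\psi=\Gamma'/\Gamma$. Put
\begin{gather*}
\rho_j=\frac{(1+y+z)_{j-1}}{(1+y-z)_j},\qquad A_\pm=\sum_{j=1}^\infty\frac{\rho_j}{j+y\pm x},\\
\Theta_k=\prod_{i=1}^k\left(1+\frac{2z(x-y)}{(i+x+z)(i+y-z)}\right),\qquad \Theta=\lim_{k\to\infty}\Theta_k,\\
\Psi=\psi\Big(1+\frac{y+x}2\Big)-\psi\Big(1+\frac{y-x}2\Big)+\psi\Big(\frac12\Big)-\psi\Big(\frac12-z\Big),\\
E=\Theta\Psi+\sum_{k=1}^\infty\frac{1}{k+\frac{x+y}2}\left(\Theta-\frac{k+y+z}{k+y-z}\,\Theta_{k-1}\right).
\end{gather*}
These functions are holomorphic near the origin. The Taylor coefficients of $A_\pm$ and $E$ are combinations of ordinary MZV's, which are read off by expanding the products (see Lemma \ref{Lemma_depth}). Finally, let
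$$d(a,b,m)=\max\{d:\ d\leq\min(m-2,\,a+b+1),\ \ d\equiv m \!\!\pmod 2\}.$$

\begin{te}\label{Theorem_H}
Near the origin we have
\begin{equation}\label{Formula_F}
\begin{split}
(y-z)F={}&\frac{1}{y^2-x^2}\left(\frac{\sin\pi x}{\pi x}-\frac{\sin\pi y}{\pi y}\right)+\frac{\sin\pi x}{\pi x}\cdot\frac{E}{x+z}\\
&-\frac{\sin\pi x-\sin\pi y}{\pi x}\,A_+-\frac{\sin\pi x+\sin\pi y}{\pi x}\,A_-.
\end{split}
\end{equation}
Moreover, $H_m(a,b)\in\cZ_{2a+2b+m,\,d(a,b,m)}$ for all $a,b\geq0$ and $m\geq3$.
\end{te}

The odd variant is built from the same three series.

\begin{te}\label{Theorem_T}
Near the origin we have
\begin{equation}\label{Formula_G}
(y-z)G=\frac{\cos\pi x-\cos\pi y}{y^2-x^2}+\cos\pi x\cdot\frac{E}{x+z}-(\cos\pi x+\cos\pi y)(A_++A_-).
\end{equation}
Moreover, $T_m(a,b)\in\cZ_{2a+2b+m,\,d(a,b,m)}$ for all $a,b\geq0$ and $m\geq3$.
\end{te}

At $z=0$ these identities give \eqref{Zag} and \eqref{Mur}. The case $m=4$ of Theorem \ref{Theorem_H} recovers the reduction of Charlton and Keilthy. The bound $a+b+1$ is trivial for $H_m(a,b)$. For $T_m(a,b)$ it says that these $t$-values descend to ordinary MZV's with no increase in depth.

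Lower bounds for the depth of these real numbers are open problems of transcendence theory, so we formulate optimality for their motivic versions. The \emph{motivic depth} of such an element is the least $r$ for which it is a $\Q[\zm(2)]$-linear combination of motivic MZV's of depth at most $r$.

\begin{te}\label{Theorem_optimal}
Let $Z$ denote either $\zm$ or $t^{\mathfrak m}$.
\begin{enumerate}
\item[(i)] For all $a,b\geq0$ and $m\geq3$, the motivic depth of $Z(\{2\}^a,m,\{2\}^b)$ is at least $d(a,b,m)$.
\item[(ii)] For any $k_1,\ldots,k_r\geq3$ there are $a_0,\ldots,a_r\geq0$ such that the motivic depth of $Z(\{2\}^{a_0},k_1,\{2\}^{a_1},\ldots,k_r,\{2\}^{a_r})$ is at least
$$\sum_{i=1}^r(k_i-2)+2\left\lfloor\frac r2\right\rfloor.$$
\end{enumerate}
\end{te}

Thus, if all relations among MZV's are motivic, as is conjectured, then $d(a,b,m)$ is the exact depth of $H_m(a,b)$ and of $T_m(a,b)$. Under the same conjecture, the bound $\sum(k_i-2)$ holds for all $a_0,\ldots,a_r$ if and only if $r=1$.

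\medskip
\textbf{Organization of the paper and description of the proofs.} Section \ref{Section_prelim} sets up a way of tracking the depth of the coefficients of a power series. In Section \ref{Section_H} we prove Theorem \ref{Theorem_H} in two steps. A recurrence under $y\mapsto y+1$ writes $F$ and $G$ through $A_\pm$ and one alternating series (Theorem \ref{Theorem_alternating}). A recurrence under $(x,y)\mapsto(x+1,y+1)$ then removes the signs from that series (Theorem \ref{Theorem_signs}). In Section \ref{Section_T} we prove Theorem \ref{Theorem_T}. The bound $a+b+1$ comes from a second expansion of $A_\pm$, combined with formula \eqref{Formula_F}. Section \ref{Section_optimal} proves Theorem \ref{Theorem_optimal}, and is the only place where motivic theory is used. The last section contains special cases and a question.

\section{Preliminaries}\label{Section_prelim}

We set $\cZ_{w,r}=0$ if $w<0$ or $r<0$. The harmonic product gives $\cZ_{w,r}\cZ_{w',r'}\subset\cZ_{w+w',r+r'}$. We shall also use the parity theorem of Tsumura and of Ihara, Kaneko and Zagier, in the following form.

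\begin{lm}[see \cite{Panzer}]\label{Lemma_parity}
If $r\geq1$ and $w-r$ is odd, then $\cZ_{w,r}=\cZ_{w,r-1}$.
\end{lm}

Take $z$, $x+y$ and $x-y$ as coordinates, and let $L$ be one of them. We denote by $\cR_L(w,k)$ the space of real power series in which the coefficient of every monomial of total degree $n$ and of degree $r$ in $L$ belongs to $\cZ_{w+n,k+r}$. For example, $\cos\pi x\in\cR_L(0,0)$ and $\pi^{-1}\sin\pi x\in\cR_L(-1,0)$.

\begin{lm}\label{Lemma_rules}
\begin{enumerate}
\item[(i)] We have $\cR_L(w,k)\,\cR_L(w',k')\subset\cR_L(w+w',k+k')$.
\item[(ii)] Let $\Phi$ be a power series and $\ell\neq0$ a rational linear form. Put $\varepsilon=1$ if $\ell\in\Q L$, and $\varepsilon=0$ otherwise. Then $\Phi\in\cR_L(w,k)$ if and only if $\ell\Phi\in\cR_L(w-1,k-\varepsilon)$.
\item[(iii)] Consider a product of $w$ factors $1/(n_i+\ell)$, where $1\leq i\leq k$ and the $\ell$'s are rational linear forms. Sum it over the positive integers $n_1,\ldots,n_k$ satisfying given inequalities $n_i<n_j$ or $n_i\leq n_j$. If every $n_i$ occurs in some factor, and the largest value always occurs in at least two, then the sum belongs to $\cR_L(w,k)$.
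\end{enumerate}
\end{lm}

\begin{proof}
Part (i) is the harmonic product. Part (ii) is a shift of exponents when $\varepsilon=1$. For $\varepsilon=0$, let $\Phi_n$ be the homogeneous part of degree $n$. The condition $\Phi\in\cR_L(w,k)$ means that $L^{r+1}$ divides $\lambda(\Phi_n)$ for all $n,r$ and all $\Q$-linear maps $\lambda\colon\mathbb R\to\Q$ vanishing on $\cZ_{w+n,k+r}$. Now use $\lambda(\ell\Phi_n)=\ell\lambda(\Phi_n)$ and the fact that $\ell$ is prime to $L$.

For (iii), split the sum according to the relative order of the $n_i$, and expand each factor in a geometric series. The coefficients in degree $n$ are rational combinations of convergent MZV's of weight $w+n$ and depth at most $k$.
\end{proof}

To treat $F$ and $G$ together, fix $s\in\{1,\frac12\}$, and let $k$ and $n$ run over $s,s+1,s+2,\ldots$ in the rest of this section. Put
$$P_n(x)=\prod_{k<n}\Big(1-\frac{x^2}{k^2}\Big),\qquad
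Q_n(y)=\prod_{k>n}\Big(1-\frac{y^2}{k^2}\Big)=\frac{\Gamma(n+1)^2}{\Gamma(n+1+y)\Gamma(n+1-y)}.$$
The full product $c(y)=Q_{s-1}(y)$ equals $\sin(\pi y)/(\pi y)$ for $s=1$ and $\cos\pi y$ for $s=\frac12$. For $|z|<\frac12$, the series
\begin{equation}\label{Def_Fs}
F_s(x,y,z)=\sum_n\frac{P_n(x)Q_n(y)}{n^2(n-z)},\qquad N(x,y)=\sum_n\frac{P_n(x)Q_n(y)}{n^2}
\end{equation}
are entire in $x$ and $y$. Expanding the products shows that $F_1=F$ and $F_{1/2}=G$.

\begin{lm}\label{Lemma_N}
We have
$$N(x,y)=\frac{c(x)-c(y)}{y^2-x^2}\in\cR_L(2,0).$$
For fixed $x,z\in(-\frac12,\frac12)$, we have $F_s(x,y,z)=O(y^{-2}\log y)$ as $y\to+\infty$.
\end{lm}

\begin{proof}
The first assertion follows by summing $P_{n+1}Q_n-P_nQ_{n-1}=(y^2-x^2)P_nQ_n/n^2$ over $n$. For the second we use Cauchy's beta integral
$$Q_n(y)\int_0^{\pi/2}\cos^{2n}u\,du=\int_0^{\pi/2}\cos^{2n}u\,\cos(2yu)\,du,$$
which is the generating function of the moments computed in \cite[Lemmas 3.1 and 4.1]{LLO}. It gives $|Q_n(y)|\leq1$ for real $y$, and clearly $|Q_{s-1}(y)|\leq1$ as well. Since $y^2Q_n=n^2(Q_n-Q_{n-1})$, we get $|Q_n(y)|\leq\min(1,2n^2/y^2)$. Together with $|P_n(x)|\leq1$, this proves the estimate.
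\end{proof}

\section{Zagier-type formula for $H_m(a,b)$}\label{Section_H}

The proof for $m=4$ in \cite{CK} passes to alternating triple sums and reduces them by parity. It then returns to ordinary double zeta values by a doubling relation in depth two. We also pass through alternating sums, and for $s=1$ our first step is close to the reductions in \cite{HHT,Zhao,HS}. The new step is the way back, Theorem \ref{Theorem_signs}, which works in every depth.

Near the origin we have $\rho_j=O(j^{2|z|-1})$ and $\Theta-\Theta_k=O(1/k)$ uniformly. Hence all the series below are holomorphic there, and it suffices to prove the identities for small real $x,y,z$.

\begin{te}\label{Theorem_alternating}
For $s\in\{1,\frac12\}$ we have
$$(y-z)F_s(x,y,z)=N(x,y)+2\sum_{j=1}^\infty(-1)^j(y+j)\,\rho_j\,\frac{c(x)-c(y+j)}{(y+j)^2-x^2}.$$
\end{te}

\begin{proof}
We suppress $x$ and $z$, and put $R(y)=(y-z)F_s(y)-N(y)$. The gamma quotient for $Q_n$ gives $(n+1+y)Q_n(y+1)=(n-y)Q_n(y)$. Multiplying by $P_n(x)/(n^2(n-z))$ and summing over $n$, we obtain
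$$N(y+1)+(y+1+z)F_s(y+1)=-R(y).$$
Equivalently,
$$R(y)=-\frac{2(y+1)}{y+1-z}\,N(y+1)-\frac{y+1+z}{y+1-z}\,R(y+1).$$
After $J$ iterations this becomes
$$R(y)=2\sum_{j=1}^J(-1)^j(y+j)\rho_jN(y+j)+(-1)^J\frac{(1+y+z)_J}{(1+y-z)_J}R(y+J).$$
By Lemma \ref{Lemma_N}, the last term is $O(J^{2z-1}\log J)$, which tends to zero.
\end{proof}

The factor $c(y+j)$ carries a sign $(-1)^j$ of its own. So the only alternating series in Theorem \ref{Theorem_alternating} is the one multiplying $c(x)$, namely
\begin{equation}\label{Def_C}
\sum_{j=1}^\infty(-1)^j\frac{2(y+j)\rho_j}{(y+j)^2-x^2}=C-A_+-A_-,\qquad
C:=\sum_{i=1}^\infty\frac{4(y+2i)\rho_{2i}}{(y+2i)^2-x^2}.
\end{equation}
We evaluate the sum $C$ over even indices by telescoping, in the manner of Wilf and Zeilberger.

\begin{te}\label{Theorem_signs}
We have $(x+z)C=E$.
\end{te}

\begin{proof}
Write $U(x,y)=(x+z)C$, and write $\rho_j(y)$ when the dependence on $y$ matters. Put $\kappa_j=(1+y+z)_j/(1+y-z)_j$. Then
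$$\kappa_j=(y+j+z)\rho_j,\qquad\kappa_{j-1}=(y+j-z)\rho_j,\qquad\kappa_1\,\rho_j(y+1)=\rho_{j+1}(y).$$
Note also that the $i$-th factor of $\Theta$ is
$$\frac{(i+y+z)(i+x-z)}{(i+y-z)(i+x+z)}.$$
For $n=y+2i$ we have the partial fractions
\begin{align*}
\frac{2n(x+z)}{n^2-x^2}&=\frac{n+z}{n-x}-\frac{n-z}{n+x},\\
\frac{2(n+1)(x+1-z)}{(n+1)^2-(x+1)^2}&=\frac{n+1-z}{n-x}-\frac{n+1+z}{n+2+x}.
\end{align*}
Multiply them by $2\rho_{2i}$ and $2\rho_{2i+1}$ respectively, and sum over $i$. This gives
\begin{align*}
U(x,y)&=2\sum_{i=1}^\infty\left(\frac{\kappa_{2i}}{2i+y-x}-\frac{\kappa_{2i-1}}{2i+y+x}\right),\\
\Theta_1U(x+1,y+1)&=2\sum_{i=1}^\infty\left(\frac{\kappa_{2i}}{2i+y-x}-\frac{\kappa_{2i+1}}{2i+2+y+x}\right).
\end{align*}
Since $\kappa_j/j\to0$, the first line minus the second telescopes to $-2\kappa_1/(2+x+y)$. Iterating $M$ times, we find
\begin{equation}\label{Iteration}
U(x,y)=\Theta_M\,U(x+M,y+M)-\sum_{k=1}^M\frac{\Theta_{k-1}}{k+\frac{x+y}2}\cdot\frac{k+y+z}{k+y-z}.
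\end{equation}

It remains to let $M\to\infty$. By Stirling's formula, uniformly in $i\geq1$,
$$(M+y+2i)\,\rho_{2i}(y+M)=(1+2i/M)^{2z}\,\big(1+O(1/M)\big).$$
Put $\delta=(y-x)/2$. All terms of the series for $U(x+M,y+M)$ are positive, so
$$U(x+M,y+M)=\big(1+O(1/M)\big)\sum_{i=1}^\infty\frac{(1+2i/M)^{2z}}{(i+\delta)(1+i/M)}.$$
With the numerator replaced by $1$, the last sum equals
$$\frac{M}{M-\delta}\big(\psi(M+1)-\psi(1+\delta)\big)=\log M-\psi(1+\delta)+o(1).$$
What is left over is
$$\frac1M\sum_{i=1}^\infty\frac{i}{i+\delta}\,h\Big(\frac iM\Big),\qquad h(u)=\frac{(1+2u)^{2z}-1}{u(1+u)}.$$
For $|z|<\frac14$, the function $h$ is continuous on $[0,\infty)$ and is $O(u^{-3/2})$ at infinity. So this expression tends to $\int_0^\infty h(u)\,du$. The substitution $v=(1+2u)^{-2}$ gives
$$\int_0^\infty h(u)\,du=\int_0^1\frac{v^{-z-1/2}-v^{-1/2}}{1-v}\,dv=\psi\Big(\frac12\Big)-\psi\Big(\frac12-z\Big).$$
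Since $\sum_{k\leq M}(k+\frac{x+y}2)^{-1}=\log M-\psi(1+\frac{x+y}2)+o(1)$, we have shown that
$$U(x+M,y+M)=\Psi+\sum_{k=1}^M\frac{1}{k+\frac{x+y}2}+o(1).$$
Substituting this in \eqref{Iteration} and using $\Theta_M=\Theta+O(1/M)$, we obtain $U=E$.
\end{proof}

Next we determine the depth of the ingredients.

\begin{lm}\label{Lemma_depth}
We have $A_\pm\in\cR_z(2,1)$, and $C\in\cR_L(2,1)$ for each of $L=z,\ x+y,\ x-y$.
\end{lm}

\begin{proof}
Since $\rho_j=\frac1{j+y-z}\prod_{i<j}\big(1+\frac{2z}{i+y-z}\big)$, we have
\begin{equation}\label{Expansion_A}
A_\pm=\sum_{r\geq0}(2z)^r\sum_{0<i_1<\cdots<i_r<j}\frac{1}{(j+y-z)(j+y\pm x)}\prod_{\nu=1}^r\frac1{i_\nu+y-z}.
\end{equation}
By Lemma \ref{Lemma_rules}, the inner sum lies in $\cR_z(r+2,r+1)$, and so $A_\pm\in\cR_z(2,1)$.

Now put $\tau=2z(x-y)$ and $p_i=\big((i+x+z)(i+y-z)\big)^{-1}$. Then
$$\Theta=\sum_{r\geq0}\tau^r\sum_{0<i_1<\cdots<i_r}p_{i_1}\cdots p_{i_r},$$
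and
\begin{align*}
E=\Theta\Psi&+\sum_{r\geq1}\tau^r\sum_{\substack{0<i_1<\cdots<i_r\\0<k\leq i_r}}\frac{p_{i_1}\cdots p_{i_r}}{k+\frac{x+y}2}\\
&-2z\sum_{r\geq0}\tau^r\sum_{0<i_1<\cdots<i_r<k}\frac{p_{i_1}\cdots p_{i_r}}{(k+\frac{x+y}2)(k+y-z)}.
\end{align*}
Like \eqref{Expansion_A}, these expansions converge absolutely near the origin. Also,
$$\Psi=\sum_{n\geq1}\zeta(n+1)\left[\Big(\frac{x-y}2\Big)^n-\Big(\frac{-x-y}2\Big)^n+(2^{n+1}-1)z^n\right]\in\cR_L(1,1).$$
If $L$ is $z$ or $x-y$, then $L$ divides $\tau$, and Lemma \ref{Lemma_rules} gives $\Theta\in\cR_L(0,0)$ and $E\in\cR_L(1,1)$. Hence $C\in\cR_L(2,1)$, by Theorem \ref{Theorem_signs} and Lemma \ref{Lemma_rules}(ii). The case $L=x+y$ follows because $C$ is even in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_H}]
For $s=1$ we have $(-1)^j(y+j)c(y+j)=\pi^{-1}\sin\pi y$. So Theorem \ref{Theorem_alternating} and \eqref{Def_C} give
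\begin{equation}\label{Formula_F2}
x(y-z)F=xN+\frac{\sin\pi x}{\pi}\,(C-A_+-A_-)-\frac{\sin\pi y}{\pi}\,(A_--A_+).
\end{equation}
By Theorem \ref{Theorem_signs}, this is \eqref{Formula_F}. The right-hand side of \eqref{Formula_F2} lies in $\cR_z(1,1)$ by Lemma \ref{Lemma_depth}. Dividing by $x$ and by $y-z$, we get $F\in\cR_z(3,1)$. This says that $H_m(a,b)\in\cZ_{2a+2b+m,\,m-2}$. The bound $a+b+1$ holds by definition, and Lemma \ref{Lemma_parity} completes the proof.
\end{proof}

\section{Zagier-type formula for $T_m(a,b)$}\label{Section_T}

Formula \eqref{Formula_G} and the bound $m-2$ will follow as in the previous section. For the bound $a+b+1$, we need to control the depth by the degree in $x$ and $y$. Lemma \ref{Lemma_depth} already does this for $C$. For $A_\pm$ we use one of Thomae's transformations of ${}_3F_2(1)$; such transformations also underlie Li's proof \cite{Li} of \eqref{Zag}.

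\begin{lm}\label{Lemma_Thomae}
Near the origin,
$$A_+=\sum_{j=1}^\infty\frac{(1-x-z)_{j-1}}{(1+y-z)_j}\cdot\frac1{j-2z}.$$
\end{lm}

\begin{proof}
By \cite[Corollary 3.3.5]{AAR}, when both series converge,
$${}_3F_2(\alpha,\beta,\gamma;\delta,\epsilon;1)=\frac{\Gamma(\epsilon)\Gamma(\sigma)}{\Gamma(\epsilon-\alpha)\Gamma(\sigma+\alpha)}\,{}_3F_2(\alpha,\delta-\beta,\delta-\gamma;\delta,\sigma+\alpha;1),$$
where $\sigma=\delta+\epsilon-\alpha-\beta-\gamma$. In our case $\sigma=1-2z$, and we get
\begin{align*}
A_+&=\frac{{}_3F_2(1,\,1+y+z,\,1+x+y;\ 2+y-z,\,2+x+y;\ 1)}{(1+y-z)(1+x+y)}\\
&=\frac{{}_3F_2(1,\,1-2z,\,1-x-z;\ 2+y-z,\,2-2z;\ 1)}{(1+y-z)(1-2z)},
\end{align*}
which is the stated series.
\end{proof}

\begin{te}\label{Theorem_A}
We have
$$A_+\in\cR_{x+y}(2,1)\cap\cR_{x-y}(2,2),\qquad A_-\in\cR_{x-y}(2,1)\cap\cR_{x+y}(2,2).$$
\end{te}

\begin{proof}
The substitution $x\mapsto-x$ exchanges $A_+$ and $A_-$, so it suffices to treat $L=x+y$. We have $\frac{i-x-z}{i+y-z}=1-\frac{L}{i+y-z}$. Expanding the series of Lemma \ref{Lemma_Thomae} as in \eqref{Expansion_A} therefore shows that $A_+\in\cR_L(2,1)$.

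For $A_-$ we read \eqref{Formula_F2} backwards. The definition \eqref{Def_Fs} can be written as
$$F=\frac{\sin\pi y}{\pi y}\sum_{n=1}^\infty\frac1{(n^2-y^2)(n-z)}\prod_{k=1}^{n-1}\left(1+\frac{y^2-x^2}{k^2-y^2}\right).$$
Since $L$ divides $y^2-x^2$, Lemma \ref{Lemma_rules} gives $F\in\cR_L(3,1)$. In \eqref{Formula_F2}, all terms not involving $A_-$ are now known to lie in $\cR_L(1,1)$. Hence
$$\frac{\sin\pi x+\sin\pi y}{\pi}\,A_-\in\cR_L(1,1).$$
The first factor is $L$ times an even power series in $(\pi x,\pi y)$ with rational coefficients and constant term $1$. The inverse of that series lies in $\cR_L(0,0)$. Thus $LA_-\in\cR_L(1,1)$, that is, $A_-\in\cR_L(2,2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_T}]
For $s=\frac12$ we have $(-1)^jc(y+j)=\cos\pi y$. So Theorem \ref{Theorem_alternating} and \eqref{Def_C} give
$$\Phi:=(y-z)G=N+\cos\pi x\,(C-A_+-A_-)-\cos\pi y\,(A_++A_-).$$
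By Theorem \ref{Theorem_signs}, this is \eqref{Formula_G}. By Lemma \ref{Lemma_depth}, $\Phi\in\cR_z(2,1)$. Hence $G\in\cR_z(3,1)$, which gives $T_m(a,b)\in\cZ_{2a+2b+m,\,m-2}$.

Now let $n=a+b$, and consider a monomial $(x+y)^i(x-y)^jz^l$ with $i+j\leq2n$. Either $i\leq n$ or $j\leq n-1$. In both cases, Theorem \ref{Theorem_A} shows that its coefficient in $A_+$ lies in $\cZ_{2+i+j+l,\,n+1}$. The same is true for $A_-$ by symmetry, for $C$ by Lemma \ref{Lemma_depth}, and trivially for $N$. Multiplication by $\cos\pi x$ or $\cos\pi y$ preserves this property. Returning to the variables $x$ and $y$, we conclude that
$$[x^iy^jz^l]\,\Phi\in\cZ_{2+i+j+l,\,n+1}\qquad\text{whenever }i+j\leq2n,$$
where the bracket denotes a coefficient. Since $\Phi=(y-z)G$, it follows that
$$[x^{2a}y^{2b}z^{m-3}]\,G=-\sum_{\nu=0}^{2b}[x^{2a}y^{2b-\nu}z^{m-2+\nu}]\,\Phi\in\cZ_{2a+2b+m,\,a+b+1}.$$
Lemma \ref{Lemma_parity} completes the proof.
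\end{proof}

\section{Optimality}\label{Section_optimal}

We first state the known facts that we need. Let $\cH$ be the graded algebra of motivic MZV's. Let $\cD_r$ be the subspace of elements of motivic depth at most $r$, with $\cD_r=0$ for $r<0$. In this section $Z$ stands for $\zm$ or for $2^{\mathrm{weight}}\,t^{\mathfrak m}$, and all entries of its indices are at least $2$.

\begin{enumerate}
\item[(M1)] There is an isomorphism $\cH\cong\Q\langle f_3,f_5,\ldots\rangle\otimes\Q[f_2]$ with $\zm(2)\mapsto f_2$ and $\zm(q)\mapsto f_q$ for odd $q\geq3$, compatible with the coaction \cite{Brown}. We write $\partial_q$ for the derivation that removes an initial letter $f_q$.
\item[(M2)] We have $\partial_q\cD_r\subset\cD_{r-1}$. By the relation of Ihara and Takao, the operator $\Omega=[\partial_3,\partial_9]-3[\partial_5,\partial_7]$ satisfies $\Omega\,\cD_r\subset\cD_{r-4}$. See \cite{BrownDepth} or \cite[Sections 1.4 and 2.3]{BrownZeta}.
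\item[(M3)] The values of $Z$ lie in $\cH$, and those with entries in $\{2,3\}$ form a basis \cite{Brown,Murakami}.
\item[(M4)] For $\xi$ of weight $q$, put $\langle\xi\rangle=\partial_q\xi\in\Q$. The coaction formulas of \cite{Brown} and \cite{Murakami} (see also \cite[Proposition 5.6]{Charlton}) read
\begin{align*}
\partial_qZ(k_1,\ldots,k_d)={}&\sum_{k_1+\cdots+k_j=q}\langle Z(k_1,\ldots,k_j)\rangle\,Z(k_{j+1},\ldots,k_d)\\
&+\sum_{\substack{i<j\\ h\geq2}}\big\langle\zm_{k_i-h}(k_{i+1},\ldots,k_j)-\zm_{k_j-h}(k_{j-1},\ldots,k_i)\big\rangle\\[-1ex]
&\hspace{3cm}\times Z(k_1,\ldots,k_{i-1},h,k_{j+1},\ldots,k_d).
\end{align*}
Here $h=k_i+\cdots+k_j-q$, and $\zm_l$ is the shuffle regularized value with $l$ extra initial zeros in its iterated integral, taken to be $0$ for $l<0$. Moreover, by \cite{Brown}, $\langle\zm_1(\{2\}^n)\rangle=2(-1)^n$, and for $u+v=n-1$,
$$\gamma_{u,v}:=\langle\zm(\{2\}^u,3,\{2\}^v)\rangle=2(-1)^n\left[\binom{2n}{2u+2}-(1-4^{-n})\binom{2n}{2v+1}\right].$$
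\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Theorem_optimal}(i)]
For $m\geq4$, (M4) gives
$$\partial_3Z(\{2\}^a,m,\{2\}^b)=2Z(\{2\}^{a-1},m-1,\{2\}^b)-2Z(\{2\}^a,m-1,\{2\}^{b-1}),$$
where a term with a string of negative length is omitted. With $j=\min(m-3,a+b)$, it follows that
$$\partial_3^{\,j}Z(\{2\}^a,m,\{2\}^b)=2^j\sum_{\substack{u+v=j\\0\leq u\leq a,\ 0\leq v\leq b}}(-1)^v\binom ju Z(\{2\}^{a-u},m-j,\{2\}^{b-v}).$$
If $j=m-3$, this is a nontrivial combination of the basis elements in (M3). If $j=a+b$, it is a nonzero multiple of $Z(m-j)$. In both cases it is nonzero, so the motivic depth is at least $j$ by (M2). If $m-j$ is odd, the displayed element has odd weight and does not lie in $\cD_0$, so the depth is at least $j+1$. Finally, $d(a,b,m)$ equals $j$ when $m-j$ is even, and $j+1$ when $m-j$ is odd.
\end{proof}

For part (ii), let $\cC_e$ be the subspace of $\cH$ killed by all products of $e+1$ derivations $\partial_q$, with $\cC_e=0$ for $e<0$. Let $I$ be the span of the $\partial_q$. We call $\sum(k_i-2)$ the \emph{excess} of an index.

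Each term in (M4) deletes some consecutive entries and may lower a neighbouring one. It therefore does not raise the excess. Since the excess has the parity of the weight, it lowers it by an odd number. In particular, values of excess $e$ lie in $\cC_e$. The terms of $\partial_{2n+1}$ that lower the excess by exactly one come from two kinds of moves.
\begin{enumerate}
\item[(A)] Lower an entry $k\geq3$ by one, and delete $n$ adjacent $2$'s on one side of it. The coefficient is $\pm2$.
\item[(B)] Delete a substring $(\{2\}^u,3,\{2\}^v)$ with $u+v=n-1$. If some entry precedes the substring, the coefficient is $\gamma_{u,v}$ or $\gamma_{u,v}-\gamma_{v,u}$, according as the substring ends the index or not.
\end{enumerate}

For $\bk=(k_1,\ldots,k_r)$ with all $k_i\geq3$, let $Y(\bk)$ be the span of all the values $Z(\{2\}^{a_0},k_1,\ldots,k_r,\{2\}^{a_r})$. Let $\bk^{(i)}$ be obtained from $\bk$ by lowering $k_i$ by one if $k_i\geq4$, and by deleting it if $k_i=3$.

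\begin{lm}\label{Lemma_lower}
Let $\bk$ have excess $e$. If $k_i\geq4$ or $i\geq2$, then $Y(\bk^{(i)})\subset I\,Y(\bk)+\cC_{e-2}$.
\end{lm}

\begin{proof}
We use descending induction on $i$. Let $\xi$ be one of the values spanning $Y(\bk^{(i)})$, and let $n$ be large compared with its depth. Define $\xi'\in Y(\bk)$ as follows. If $k_i\geq4$, replace the lowered entry $k_i-1$ of $\xi$ by $(k_i,\{2\}^n)$. If $k_i=3$, insert $(3,\{2\}^{n-1})$ immediately after the entry $k_{i-1}$.

Modulo $\cC_{e-2}$, the element $\partial_{2n+1}\xi'$ is given by the moves (A) and (B). Each of them must use the one long string of $2$'s in $\xi'$, so it acts on $k_i$ or on $k_{i+1}$. The moves acting on $k_{i+1}$ occur only for $i<r$. They produce elements of $Y(\bk^{(i+1)})$, to which the induction hypothesis applies. The moves acting on $k_i$ all produce $\xi$. If $k_i\geq4$, their total coefficient is $\pm2$. If $k_i=3$, it is
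$$\gamma_{0,n-1}+O(n)=2(-1)^n\binom{2n}2+O(n),$$
because $\gamma_{n-1,0}=O(n)$. In both cases it is nonzero for large $n$, and so $\xi\in I\,Y(\bk)+\cC_{e-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_optimal}(ii)]
Let $\bk$ have excess $e$, and suppose that $Y(\bk)\subset\cD_M$. Applying Lemma \ref{Lemma_lower} repeatedly to entries $k_i\geq4$, we obtain
$$Y(\{3\}^r)\subset I^{e-r}\,Y(\bk)+\cC_{r-1}\subset\cD_{M-e+r}+\cC_{r-1}.$$
In each weight, the words in $2$ and $3$ with exactly $j$ entries $3$ are as numerous as the monomials $f_{q_1}\cdots f_{q_j}f_2^l$ with odd $q_1,\ldots,q_j$. By (M1) and (M3), the basis elements with at most $r$ entries $3$ therefore span $\cC_r$. Hence
$$\cC_r\subset\cD_{M-e+r}+\cC_{r-1}.$$
Write $r=2p+\varepsilon$ with $\varepsilon\in\{0,1\}$. The operator $\Omega^p\partial_3^{\,\varepsilon}$ is a nonzero homogeneous noncommutative polynomial of degree $r$ in the $\partial_q$. By (M1), it kills $\cC_{r-1}$ but not $\cC_r$. So it does not kill $\cD_{M-e+r}$. By (M2), it lowers the depth by at least $4p+\varepsilon=r+2p$. Thus $M\geq e+2p$, as claimed.
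\end{proof}

\section{Comments and remarks}

Let us check that the classical formulas are the case $z=0$. There $E=\Psi$ and $A_\pm=\pm\big(\psi(1+y\pm x)-\psi(1+y)\big)/x$. Since $F$ and $G$ are even in $y$, we may keep only the part of \eqref{Formula_F} and \eqref{Formula_G} that is odd in $y$. With
$$\alpha_k=\frac{(x+y)^{2k}-(x-y)^{2k}}{xy},\qquad\beta_k=\frac{(x+y)^{2k}+(x-y)^{2k}-2y^{2k}}{x^2},$$
this gives
\begin{align*}
F(x,y,0)&=\sum_{k\geq1}\zeta(2k+1)\left[(1-4^{-k})\,\frac{\sin\pi x}{\pi x}\,\alpha_k-\frac{\sin\pi y}{\pi y}\,\beta_k\right],\\
G(x,y,0)&=\sum_{k\geq1}\zeta(2k+1)\left[(1-4^{-k})\cos\pi x+\cos\pi y\right]\alpha_k.
\end{align*}
Comparing coefficients yields \eqref{Zag} and \eqref{Mur}.

The bound $d(a,b,m)$ also holds for the star values $\zeta^\star(\{2\}^a,m,\{2\}^b)$ and $t^\star(\{2\}^a,m,\{2\}^b)$, in which equal summation indices are allowed. Indeed, by \eqref{Def_Fs}, their generating functions (normalized like $F$ and $G$, but without signs) are $F_s(y,x,z)/(c(x)c(y))$. By duality, the bound holds for $\zeta(\{2\}^b,\{1\}^{m-2},\{2\}^{a+1})$ as well.

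Two points are not settled here. First, \eqref{Formula_F} and \eqref{Formula_G} are proved for real numbers, and we have not lifted them to motivic values. Second, for $r\geq2$ we give no upper bound to accompany Theorem \ref{Theorem_optimal}(ii). It is natural to ask whether depth $\sum(k_i-2)+2\lfloor r/2\rfloor$ always suffices. Theorems \ref{Theorem_H} and \ref{Theorem_T} answer this for $r=1$.

\end{document}
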